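\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title[Non-effective Chern classes of graph hypersurfaces]{Most graph
hypersurfaces have non-effective Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Aluffi and Marcolli that the
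Chern-Schwartz-MacPherson class of a graph hypersurface has nonnegative
coefficients. The first three coefficients are nonnegative for every graph,
but the fourth is negative for the complete graph on ten vertices, and for
almost all graphs. The conjecture also fails for almost all regular graphs of
any fixed valence $r\ge 3$, and for almost all primitive graphs of $\phi^4$ theory.

The main tool is a transversality theorem. It shows that, in any fixed
codimension, the class of a sufficiently well connected graph depends only on
its numbers of edges and loops.

We also construct planar graphs whose hypersurfaces have negative Euler
characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $\Gamma$ be a finite graph with $n$ edges and loop number
$d=b_1(\Gamma)\ge 1$. The parametric Feynman integral of $\Gamma$ is governed
by the degree~$d$ polynomial
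\[
\Psi_\Gamma=\sum_T\prod_{e\notin T}t_e\quad,
\]
a sum over maximal spanning forests. Its zero locus
$X_\Gamma\subseteq\Pbb^{n-1}$ is the {\em graph hypersurface.\/} These
varieties are very singular, and their classes in the Grothendieck ring are
essentially arbitrary (\cite{BB}). We will be concerned with their
Chern-Schwartz-MacPherson (CSM) classes, pushed forward to projective space:
\[
\csm(X_\Gamma)=\sum_{j=1}^{n-1}a_j(\Gamma)\,h^j\quad,
\]
with $h$ the hyperplane class. Thus $a_1(\Gamma)=d$, and $a_{n-1}(\Gamma)$ is
the Euler characteristic $\chi(X_\Gamma)$.

\subsection{}
Aluffi and Marcolli conjectured that $a_j(\Gamma)\ge 0$ for all $\Gamma$ and
all $j$ (\cite{banana}, Conjecture~1.5). They proved this for banana graphs,
checked further small graphs by computer, and pointed to the analogy with
Schubert varieties, for which positivity has since been established
(\cite{HuhSch}, \cite{AMSS}). They also showed that positivity can fail for
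the different hypersurfaces attached to ribbon graphs in noncommutative field
theory.

The last coefficient has received separate attention. Bejleri and Marcolli
observed that $\chi(X_\Gamma)\ge 0$ is necessary for $X_\Gamma$ to be defined
over the field with one element. They noted that this would follow from
another conjecture of Aluffi, namely that the complement
$U_\Gamma=\Pbb^{n-1}\sm X_\Gamma$ has Euler characteristic $0$ or $\pm1$
(\cite{BM}, Conjecture~3.6). Denham, Pol, Schulze, and Walther refuted that
conjecture by showing that $\chi(U_\Gamma)$ takes every integer value
(\cite{DPSW}). This does not decide the sign of
$\chi(X_\Gamma)=n-\chi(U_\Gamma)$, and to our knowledge the positivity
conjecture has remained open.

\subsection{}
We determine exactly how many leading coefficients obey the conjecture.

\begin{theorem}\label{four}
\textup{(a)} For every graph $\Gamma$, $a_j(\Gamma)\ge0$ for $j\le 3$.

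\textup{(b)} If $\Gamma$ is simple and $3$-connected, with $v+1$ vertices, then
\[
a_4(\Gamma)=\frac d{12}\left(-d^3+4d^2v+2v^3-6dv-6v^2+d+6v\right)\quad.
\]
This is negative if $n\ge 6v$. For the complete graph $K_{10}$ it equals $-2646$.
\end{theorem}

Almost all graphs on $N$ vertices are $3$-connected and have about $N^2/4$
edges. Hence almost all graphs are counterexamples.

\subsection{}
The graphs of interest in physics have bounded valence. For the primitive
graphs of $\phi^4$ theory $d=v$, and then the expression in
Theorem~\ref{four}(b) is positive. To treat such graphs we must control
arbitrarily many coefficients.

A {\em separation\/} of $\Gamma$ is a pair of edge-disjoint subgraphs with
union $\Gamma$; its {\em order\/} is the number of vertices they share. We
call $\Gamma$ {\em $k$-robust\/} if it has a $K_{3k}$ minor and, in every
separation of order at most $k$, one of the two subgraphs is a forest. Let
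$\varphi_i(d)$ be the $i$-th polar degree of the generic symmetric $d\times d$
determinant (see \S\ref{polar}).

\begin{theorem}\label{stable}
Let $c\ge1$. If $\Gamma$ is $2c$-robust, then
\[
\csm(U_\Gamma)\equiv\sum_{i=0}^c\varphi_i(d)\,(-h)^i(1+h)^{n-1-i}
\pmod{h^{c+1}}\quad.
\]
\end{theorem}

The numbers $\varphi_i(d)$ are Schubert's characteristic numbers for quadrics,
and also the generic maximum likelihood degrees of Gaussian linear
concentration models (\cite{SU}, \cite{MMW}, \cite{MMMSV}). We will see that
they grow too fast for positivity to survive at any positive ratio of loops
to edges.

\begin{theorem}\label{sparse}
For every $\delta>0$ there is an integer $k$ with the following property. If
$d\ge\delta n$, and $\Gamma$ has a $k$-robust subgraph of loop number at least
$(1-\frac1k)d$, then $a_j(\Gamma)<0$ for some $j\le k$.
\end{theorem}

\begin{corol}\label{regular}
Fix $r\ge3$, and let $G$ be a uniformly random simple $r$-regular graph on $N$
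labeled vertices \textup{(}$rN$ even\textup{)}. With probability tending to
$1$ as $N\to\infty$, the conjecture fails for $G$ and for every graph obtained
from $G$ by deleting one vertex.
\end{corol}

For $r=4$, the latter graphs are primitive log-divergent $\phi^4$ graphs with
probability tending to~$1$ (Remark~\ref{primitive}).

\subsection{}
Positivity also fails for the last coefficient, even for planar graphs.

\begin{theorem}\label{euler}
For every $k\ge1$ there is a planar graph $\Gamma$ with $8k+5$ edges such that
$\chi(X_\Gamma)=8k+5-3^k$. In particular, there is a planar graph with $37$
edges and $\chi(X_\Gamma)=-44$.
\end{theorem}

These graphs have multiple edges.

\subsection{}
In \S\ref{polar} we reduce the computation of the leading coefficients to a
transversality condition. In \S\ref{low} we verify this condition in low
codimension and prove Theorem~\ref{four}. Theorem~\ref{stable} is proved in
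\S\ref{robust}, by means of electrical networks and rooted minors.
Theorem~\ref{sparse} and its corollary occupy \S\ref{asym}.
Theorem~\ref{euler} is proved in \S\ref{eulersec}, which does not depend on
the other sections.

\section{Polar degrees and transversality}\label{polar}

We work over $\Cbb$. Graphs may have multiple and looping edges unless they
are called simple.

\subsection{}\label{recall}
Let $F$ be a nonconstant form in $n$ variables, and let
$U_F\subseteq\Pbb^{n-1}$ be the locus $F\ne0$. For $0\le i\le n-1$, the
{\em polar degree\/} $\mu_i(F)$ counts the points of a general $\Pbb^i$ at
which the gradient of $F$ is nonzero and lies in a general subspace of
codimension $i$. We put $\mu_i(F)=0$ for $i\ge n$, and
$M_F(x)=\sum_i\mu_i(F)x^i$. The following facts are known (\cite{comp},
\cite{DP}, \cite{Huh}):
\begin{align}
\csm(U_F)&=(1+h)^{n-1}M_F\Big(\frac{-h}{1+h}\Big)\quad,\label{csmpolar}\\
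\chi(U_F\cap\Pbb^i)&=\sum_{l\le i}(-1)^l\mu_l(F)
\quad\text{for a general $\Pbb^i$}\quad,\label{chipolar}
\end{align}
and the sequence $\mu_i(F)$ is log-concave with no internal zeros. Both sides
of \eqref{csmpolar} are regarded as polynomials in $h$ of degree less than $n$.

Polar degrees are lower semicontinuous in $F$. Indeed, the points counted by
$\mu_i(F)$ are simple solutions of $i$ equations on $\Pbb^i$, so they persist
when $F$ and the two linear spaces are slightly perturbed.

We write $\mu_i(\Gamma)$, $M_\Gamma$ when $F=\Psi_\Gamma$, and denote by
$c_\Gamma(h)$ the polynomial $\csm(U_\Gamma)$. Then
\begin{equation}\label{aj}
a_j(\Gamma)=\binom nj-\sum_{i=0}^j(-1)^i\mu_i(\Gamma)\binom{n-1-i}{j-i}
\qquad(j<n)\quad.
\end{equation}
By \cite{feynman} (Theorem~3.6, Propositions~3.1 and~3.7), $c_\Gamma$ is the
product of the corresponding polynomials for the blocks of $\Gamma$, that is,
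the connected components of its cycle matroid. Here a bridge contributes the
factor $1+h$ and a looping edge the factor $1$.

\subsection{}\label{phis}
Let $\varphi_i(d)$ and $M_d(x)$ be $\mu_i(F)$ and $M_F(x)$ for the determinant
$F$ on the space of symmetric $d\times d$ matrices, of dimension
$D=\binom{d+1}2$. In the notation of \cite{SU}, $\varphi_i(d)=\phi(d,i+1)$. It
is a polynomial in $d$ of degree $i$ (\cite{MMMSV}). We have
$\varphi_i(d)=(d-1)^i$ for $i\le2$, and (\cite{SU}, \cite{MMW})
\begin{align*}
\varphi_3(d)&=\tfrac16(d-1)(d-2)(5d-3)\quad,\\
\varphi_4(d)&=\tfrac1{12}(d-1)(d-2)(7d^2-19d+6)\quad.
\end{align*}

If $q$ is a general linear map from $\Cbb^{i+1}$ to symmetric matrices, then
\begin{equation}\label{general}
\chi(U_{\det\circ q})=\sum_{l\le i}(-1)^l\varphi_l(d)\quad.
\end{equation}
For $i<D$ this is \eqref{chipolar}. For $i\ge D$ it follows because
$U_{\det\circ q}$ is a vector bundle over $U_{\det}$.

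\subsection{}
Orient the set $E$ of edges of $\Gamma$, and let
$H=H_1(\Gamma,\Cbb)\subseteq\Cbb^E$. For $t\in\Cbb^E$ put
\[
Q_t(x,y)=\sum_e t_ex_ey_e\quad.
\]
Restricting this form to $H$ defines a linear map $Q:\Cbb^E\to\Sym^2H^*$, and
$\Psi_\Gamma=\det\circ Q$ (\cite{BEK}). Let $\cK_t\subseteq H$ be the kernel
of $Q_t|_H$.

Stratify $\Sym^2H^*$ by rank. The normal space to the stratum through
$Q_t|_H$ is $\Sym^2\cK_t^*$. So $Q$ is transversal to the stratification at
$t$ precisely when $s\mapsto Q_s|_{\cK_t}$ maps $\Cbb^E$ onto $\Sym^2\cK_t^*$.
Dually, this says that the multiplication map
\[
\Sym^2\cK_t\longrightarrow\Cbb^E\quad,\qquad xy\longmapsto(x_ey_e)_{e\in E}
\]
is injective. This condition is analogous to the strong Arnold hypothesis of
Colin de Verdi\`ere (\cite{CdV}).

Let $\Sigma_\Gamma\subseteq\Cbb^E$ be the locus where it fails. Thus
$t\in\Sigma_\Gamma$ if and only if $Q_t|_H\circ B=0$ for some nonzero
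$B\in\Sym^2H$ annihilating the image of $Q$. Since $\Pbb(\Sym^2H)$ is
complete, $\Sigma_\Gamma$ is a closed cone.

\begin{prop}\label{transv}
If every component of $\Sigma_\Gamma$ has codimension greater than $c$, then
$\mu_i(\Gamma)=\varphi_i(d)$ for $i\le\min(c,n-1)$.
\end{prop}

This reflects the compatibility of CSM classes with transversal pull-back
(\cite{Schu}). We give a direct argument.

\begin{proof}
Let $W\subseteq\Cbb^E$ be a general subspace of dimension $i+1$. Then
$W\sm\{0\}$ misses $\Sigma_\Gamma$. Away from $\Sigma_\Gamma$ the inverse
images of the strata are nonsingular, and $W\sm\{0\}$ meets them
transversally by Bertini's theorem. So $Q|_W$ belongs to the set $\Omega$ of
linear maps $q:W\to\Sym^2H^*$ that are transversal to all strata away from the
origin.

The set $\Omega$ is Zariski open, since its complement is the projection of a
closed set along $\Pbb(W)\times\Pbb(\Sym^2H)$. In particular it is connected.
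The rank strata are the orbits of $\mathrm{GL}(H)$, so they form a Whitney
stratification. This pulls back to a Whitney stratification of
$\Pbb(W)\times\Omega$, whose strata are submersive over $\Omega$. By Thom's
first isotopy lemma, $\chi(U_{\det\circ q})$ is constant for $q\in\Omega$. Now
compare \eqref{chipolar} and \eqref{general} for each $i\le\min(c,n-1)$.
\end{proof}

\subsection{}
In the absence of transversality we still have inequalities.

\begin{lemma}\label{mono}
If $\Gamma'$ is a subgraph of $\Gamma$ and is not a forest, then
$\mu_i(\Gamma')\le\mu_i(\Gamma)\le\varphi_i(d)$ for all $i$.
\end{lemma}

\begin{proof}
For a general linear map $q:\Cbb^E\to\Sym^2H^*$ and $i<n$, \eqref{chipolar}
and \eqref{general} give $\mu_i(\det\circ q)=\varphi_i(d)$. The second
inequality follows by semicontinuity.

For the first we may assume $\Gamma'=\Gamma\sm e$. By \eqref{csmpolar} and the
product formula in \S\ref{recall}, adding a bridge does not change
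$M_{\Gamma'}$, and adding a looping edge multiplies it by $1+x$. This settles
those two cases. Otherwise we use the pencil
$t_e\Psi_{\Gamma\sm e}+u\,\Psi_{\Gamma/e}$ of \cite{delcon}, \S6.2. Its
members with $u\ne0$ are projectively equivalent to $\Psi_\Gamma$. The member
with $u=0$ is the polynomial of $\Gamma'$ with a looping edge added. Hence
$\mu_i(\Gamma)\ge\mu_i(\Gamma')+\mu_{i-1}(\Gamma')$ by semicontinuity.
\end{proof}

\section{The first four coefficients}\label{low}

\subsection{}
The singularities of $X_\Gamma$ were related to the rank of $Q_t|_H$ by
Patterson (\cite{Pat}), and to matroid connectivity by Denham, Schulze, and
Walther (\cite{DSW}). We need the following bound of the same kind.

\begin{lemma}\label{lowcodim}
If the cycle matroid of $\Gamma$ is connected, then $\Sigma_\Gamma$ has no
component of codimension at most $3$. If $\Gamma$ is simple and $3$-connected,
it has no component of codimension at most $4$.
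\end{lemma}

\begin{proof}
Let $Z$ be a component of codimension at most $4$, and let $t\in Z$ be
general. The rank of $Q_t|_H$ is constant along $Z$ near $t$, so the tangent
space $T_tZ$ lies in the kernel of $\Cbb^E\to\Sym^2\cK_t^*$. Therefore the
multiplication map $\Sym^2\cK_t\to\Cbb^E$ has rank at most~$4$.

We claim that its kernel contains a product $xy$ of nonzero vectors. The
kernel is nonzero, and the square of a nonzero vector is not in it, so
$\dim\cK_t\ge2$. If $\dim\cK_t=2$, every element of $\Sym^2\cK_t$ is a
product. Otherwise, choose a $3$-dimensional subspace of $\cK_t$. The kernel
meets its symmetric square in dimension at least $6-4=2$, and every pencil of
conics has a singular member. This proves the claim.

The supports $A$, $A'$ of $x$, $y$ are disjoint, and each contains a cycle. As
there are finitely many possible supports, we may fix $A$ and $A'$ on a dense
subset of $Z$. The condition $x\in\cK_t$ means that $u=(t_ex_e)_e$ lies in
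$H^\perp$. So
\[
(t_e)_{e\in A}=(u_e/x_e)_{e\in A}\quad,\qquad
x\in H\cap\Cbb^A\ ,\quad u\in H^\perp\cap\Cbb^A\quad.
\]
These two spaces have dimensions $|A|-\rk A$ and $\rk E-\rk(E\sm A)$, where
$\rk$ is the rank in the cycle matroid. Scaling $x$ and $u$ together does not
change the ratios. Hence $(t_e)_{e\in A}$ lies in a subvariety of $\Cbb^A$ of
codimension at least $\lambda(A)+1$, where
\[
\lambda(A)=\rk A+\rk(E\sm A)-\rk E\quad.
\]
The same holds for $A'$, and therefore
$\codim Z\ge\lambda(A)+\lambda(A')+2$.

In a connected matroid, $\lambda\ge1$ on nonempty proper subsets, so
$\codim Z\ge4$. The cycle matroid of a simple $3$-connected graph is
$3$-connected (\cite{Oxley}, Chapter~8), so $\lambda\ge2$ on subsets that have
at least two elements and omit at least two. This gives $\codim Z\ge6$, a
contradiction.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{four}.\/}
Expanding with the values in \S\ref{phis} gives
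\[
(1+h)^dM_d\Big(\frac{-h}{1+h}\Big)\equiv P_d(h)\pmod{h^5}\quad,
\]
where
\[
P_d(h)=1+h+\binom d2h^2-\binom d3h^3+\frac{3d-1}4\binom d3h^4\quad.
\]
By Proposition~\ref{transv} and Lemma~\ref{lowcodim}, $c_\Gamma(h)$ agrees
with
\begin{equation}\label{short}
(1+h)^{n-d-1}P_d(h)
\end{equation}
in degrees at most $\min(3,n-1)$ if the cycle matroid is connected, and in
degrees at most $4$ if $\Gamma$ is simple and $3$-connected.

(a) Consider a block with $n\ge2$ edges. Then $d\ge1$ and $n-d-1\ge0$. In
degrees at most $3$, the coefficients of $P_d$ are bounded in absolute value
by those of $(1+h)^d$. So in these degrees the coefficients of the polynomial
of the block are bounded in absolute value by those of $(1+h)^n$. The same
bound holds for a bridge or a looping edge, and it is preserved under
products. Hence it holds for all graphs. Since $a_j(\Gamma)$ is the
coefficient of $h^j$ in $(1+h)^n-c_\Gamma(h)$, this proves (a).

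(b) Put $n=d+v$. By \eqref{short},
\begin{multline*}
a_4(\Gamma)=\binom{d+v}4-\binom v4-\binom{v-1}2\binom d2\\
+(v-1)\binom d3-\frac{3d-1}4\binom d3\quad,
\end{multline*}
which expands to the stated formula. If $n\ge6v$, then $d\ge5v$, so
$-d^3+4d^2v+2v^3\le-23v^3$. The remaining terms add up to
$-d(6v-1)-6v(v-1)<0$. For $K_{10}$ we have $v=9$ and $d=36$, and
\[
a_4=148995-126-17640+57120-190995=-2646\quad.
\]
This completes the proof.\qed

\begin{example}
The class for $K_{10}$ begins
\[
36[\Pbb^{43}]+324[\Pbb^{42}]+16206[\Pbb^{41}]-2646[\Pbb^{40}]+\cdots\quad.
\]
For a block with $n=7$ and $d=4$, \eqref{short} gives
$(a_1,a_2,a_3)=(4,12,26)$. This agrees with the machine computation for one
such graph in \cite{delcon}, \S4.
\end{example}

\section{Transversality for robust graphs}\label{robust}

\subsection{}
Along a subvariety of small codimension in $\Cbb^E$, all but a few coordinates
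are general. We will enclose the exceptional edges in a forest, and show that
the remaining edges already force transversality.

A {\em $K_m$-model\/} in a graph is a family of $m$ disjoint nonempty
connected sets of vertices, the {\em branch sets,\/} any two of which are
joined by an edge. It is {\em rooted\/} at a set $S$ of $m$ vertices if each
branch set contains one vertex of $S$. We use the following lemma of Robertson
and Seymour (\cite{RS}, \S5; for this formulation see \cite{AGH}, Lemma~2.7).

\begin{lemma}\label{rooted}
Let $S$ be a set of $p$ vertices in a graph that has a $K_m$-model with
$m\ge2p$. Assume that there is no separation $(G_1,G_2)$ of order less than
$p$ such that $G_1$ contains $S$ and is disjoint from one of the branch sets.
Then the graph has a $K_p$-model rooted at~$S$.
\end{lemma}

\begin{lemma}\label{enclose}
Let $\Gamma$ be $2c$-robust, $c\ge1$, and let $C$ be a set of at most $c$
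edges. Then $\Gamma$ has a separation $(\Gamma_1,\Gamma_2)$ such that
$\Gamma_1$ is a forest containing $C$, and $\Gamma_2$ has a $K_{|S|}$-model
rooted at the set $S$ of common vertices.
\end{lemma}

\begin{proof}
Put $k=2c$ and fix a $K_{3k}$-model. Consider the separations
$(\Gamma_1,\Gamma_2)$ in which $\Gamma_1$ contains $C$ and is disjoint from
some branch set. One of them has $\Gamma_1$ consisting of $C$ and its
endpoints, and has order at most $k$. Choose one of minimal order $p\le k$,
and let $S$ be its set of common vertices.

At least $2k$ branch sets miss $S$. Each of them is connected, and is equal or
adjacent to a branch set disjoint from $\Gamma_1$. So they are all disjoint
from $\Gamma_1$, and they form a model in $\Gamma_2$. In particular $\Gamma_2$
contains a cycle, and $\Gamma_1$ is a forest by robustness.

Suppose $(G_1,G_2)$ is a separation of $\Gamma_2$ in which $G_1$ contains $S$
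and misses one of these branch sets. Then $(\Gamma_1\cup G_1,G_2)$ is a
separation of $\Gamma$ of the same order, and this order is at least $p$ by
minimality. Hence Lemma~\ref{rooted} applies to $\Gamma_2$.
\end{proof}

\subsection{}
Let $G$ be a graph and $S$ a set of $p$ vertices in one component of $G$. Let
$\cF\subseteq\Cbb^{E(G)}$ be the space of chains whose boundary is supported
on $S$. For $t\in\Cbb^{E(G)}$, let $\cF_t\subseteq\cF$ be the
$Q_t$-orthogonal complement of $H_1(G)$. Its elements are the electrical
currents with sources in $S$, for the resistances $t_e$.

\begin{lemma}\label{network}
If $G$ has a $K_p$-model rooted at $S$, then the multiplication map
$\Sym^2\cF_t\to\Cbb^{E(G)}$ is injective for general $t$.
\end{lemma}

\begin{proof}
Let $V\subseteq\Cbb^S$ be the space of vectors with sum zero. If
$\Psi_G(t)\ne0$, then $\cF=H_1(G)\oplus\cF_t$. So each $b\in V$ is the boundary
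of a unique $x_t(b)\in\cF_t$. This defines a rational map
\[
\rho:\Cbb^{E(G)}\dashrightarrow\Sym^2V^*\quad,\qquad
\rho_t(b)=Q_t(x_t(b),x_t(b))\quad.
\]
The derivatives of $x_t(b)$ with respect to $t$ lie in $H_1(G)$, which is
$Q_t$-orthogonal to $x_t(b)$. Hence the differential of $\rho$ at $t$ is
$s\mapsto Q_s|_{\cF_t}$, the transpose of the multiplication map. By generic
smoothness, it suffices to show that $\rho$ is dominant.

For positive $t$ and real $b$, orthogonality gives Thomson's principle:
\[
\rho_t(b)=\min\Big\{\sum_e t_ex_e^2\ :\ x\text{ real},\ \partial x=b\Big\}\quad.
\]
As $t_e\to\infty$, this form converges to the form for $G\sm e$, provided $S$
remains in one component. As $t_e\to0$, it converges to the form for $G/e$,
provided $e$ does not join two vertices of $S$. The rooted model gives a
sequence of such operations leading, up to isolated vertices, to the complete
graph on $S$. So the closure of the image of $\rho$ contains the forms of this
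complete graph, for all positive resistances $t_{ab}$.

Those forms are the inverses of the forms $\sum_{a<b}t_{ab}^{-1}(z_a-z_b)^2$
on $V^*$. The $\binom p2$ squares $(z_a-z_b)^2$ are a basis of $\Sym^2V$. So
the forms in question fill an open set of real quadratic forms, which is
Zariski dense.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{stable}.\/}
Suppose $\Sigma_\Gamma$ has a component $Z$ of codimension at most $c$. Choose
a transcendence basis for the function field of $Z$ among the coordinates.
This gives a set $C$ of at most $c$ edges such that $Z\to\Cbb^{E\sm C}$ is
dominant. Take $(\Gamma_1,\Gamma_2)$ and $S$ as in Lemma~\ref{enclose}. No
edge of $\Gamma_2$ is in $C$, so there is a $t\in Z$ whose restriction to
$\Gamma_2$ satisfies the conclusion of Lemma~\ref{network} for $G=\Gamma_2$.

If $x\in\cK_t$, then the restriction of $x$ to $\Gamma_2$ has boundary
supported on $S$ and is $Q_t$-orthogonal to $H_1(\Gamma_2)$. So restriction
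defines a map $\cK_t\to\cF_t$. Its kernel lies in $H_1(\Gamma_1)=0$. It
follows that the composition
\[
\Sym^2\cK_t\longrightarrow\Sym^2\cF_t\longrightarrow\Cbb^{E(\Gamma_2)}
\]
is injective. This composition factors through the multiplication map to
$\Cbb^E$, so $t\notin\Sigma_\Gamma$, a contradiction.

Proposition~\ref{transv} now gives
\begin{equation}\label{equal}
\mu_i(\Gamma)=\varphi_i(d)\quad\text{for $i\le c$}\quad,
\end{equation}
and the theorem follows from \eqref{csmpolar}.\qed

\section{Negative coefficients for sparse graphs}\label{asym}

\subsection{}
Let $f_i>0$ be the leading coefficient of the polynomial $\varphi_i(d)$, and
put
\[
\Phi(z)=\sum_{i\ge0}f_iz^i=1+z+z^2+\frac56z^3+\frac7{12}z^4+\cdots\quad.
\]
The sequence $f_i$ is log-concave, being a limit of log-concave sequences. So
the ratios $f_{i+1}/f_i$ decrease to $1/R$, where $R\in[1,\infty]$ is the
radius of convergence of $\Phi$.

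We need two properties of $\Phi$. Both come from the variety $Y$ of complete
quadrics (see \cite{MMMSV}). It is a nonsingular compactification of
$U_{\det}\subseteq\Pbb^{D-1}$, whose boundary is a divisor with simple normal
crossings and components $E_1,\dots,E_{d-1}$. The inclusion in $\Pbb^{D-1}$
and matrix inversion extend to morphisms $\pi$, $\pi'$ from $Y$ to projective
spaces. If $L$, $L'$ are the corresponding hyperplane classes, then
$\varphi_i(d)=L^{D-1-i}L'^{\,i}$.

\begin{lemma}\label{positive}
$\Phi(-z)\ge0$ for $0\le z<R$.
\end{lemma}

\begin{proof}
We use logarithmic vector fields, as Huh did for Schubert cells
(\cite{HuhSch}). The class $\csm(U_{\det})$ is the push-forward of the total
Chern class of the logarithmic tangent bundle of $Y$ (\cite{logpoles}). Since
$Y$ is a wonderful variety, this bundle is globally generated (\cite{BiBr}).
Hence $\csm(U_{\det})$ has nonnegative coefficients. Evaluating
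\eqref{csmpolar} at real $h\ge0$ shows that $M_d(-x)\ge0$ for $0\le x<1$.

Fix $0\le z<R$, and choose $l$ and $\theta<1$ with $zf_{l+1}/f_l<\theta$. For
large $d$ we have $z\varphi_{l+1}(d)\le\theta d\,\varphi_l(d)$. By
log-concavity the same inequality holds for all larger indices. So the terms
of $M_d(-z/d)$ are dominated by a convergent geometric series, uniformly in
$d$. Therefore $\Phi(-z)=\lim_{d\to\infty}M_d(-z/d)\ge0$.
\end{proof}

\begin{lemma}\label{growth}
The sequence $(i!\,f_i)^{1/i}$ is unbounded.
\end{lemma}

\begin{proof}
Let $1\le s<d$ and $m=\binom{s+1}2$. The image of $E_s$ under $\pi$ is the
locus $\Delta_s$ of matrices of corank at least $s$, which has codimension
$m$. A general fiber of $E_s\to\Delta_s$ is the variety of complete quadrics
on the kernel, and $\pi'$ maps it birationally onto a linear $\Pbb^{m-1}$.
The determinant vanishes on $E_s$, so $dL-E_s$ is effective. Since $L$ and
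$L'$ are nef,
\[
d\,\varphi_{m-1}(d)\ \ge\ E_s\,L^{D-1-m}L'^{\,m-1}=\deg\Delta_s
=\prod_{a=0}^{s-1}\frac{\binom{d+a}{s-a}}{\binom{2a+1}a}\quad;
\]
see \cite{HT} for the last equality. Comparing coefficients of $d^m$ gives
\[
f_{m-1}\ \ge\ \prod_{j=1}^s\frac1{j!\binom{2j-1}{j-1}}\ \ge\ (4s)^{-m}\quad.
\]
As $m!\ge(m/e)^m$ and $m/s=(s+1)/2$, we get
$(m-1)!\,f_{m-1}\ge\frac1m\big(\frac{s+1}{8e}\big)^m$. Now let $s\to\infty$.
\end{proof}

\begin{prop}\label{series}
For every $\gamma>0$, the power series
$p_\gamma(z)=e^z\big(1-\Phi(-\gamma z)\big)$ has a negative coefficient.
\end{prop}

\begin{proof}
Suppose not. Then $|p_\gamma(-z)|\le p_\gamma(z)$ for $0\le\gamma z<R$. With
Lemma~\ref{positive}, this gives
\[
e^{-z}\big(\Phi(\gamma z)-1\big)=-p_\gamma(-z)\le p_\gamma(z)\le e^z\quad.
\]
So $\Phi(\gamma z)\le2e^{2z}$ in this range. If $R$ were finite, then
$f_i\ge R^{-i}$ would make $\Phi$ unbounded on $[0,R)$. Hence $R=\infty$.
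Taking $z=i/2$ gives $f_i(\gamma i/2)^i\le2e^i$, and so
$i!\,f_i\le2(2e/\gamma)^i$. This contradicts Lemma~\ref{growth}.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{sparse}.\/}
Suppose the statement fails for some $\delta$. Then for every $k$ there is a
graph $\Gamma_k$ that satisfies the hypotheses and has $a_j(\Gamma_k)\ge0$ for
all $j\le k$. Let $n_k$, $d_k$ be its numbers of edges and loops. Let
$\Gamma'_k$ be the $k$-robust subgraph, with loop number $d'_k$. All three
numbers tend to infinity, because $\Gamma'_k$ has a $K_{3k}$ minor. Passing to
a subsequence, we may assume $d_k/n_k\to\gamma\in[\delta,1]$.

Fix $i$. For large $k$, \eqref{equal} and Lemma~\ref{mono} give
\[
\varphi_i(d'_k)=\mu_i(\Gamma'_k)\le\mu_i(\Gamma_k)\le\varphi_i(d_k)\quad.
\]
Since $d'_k/d_k\to1$, it follows that $\mu_i(\Gamma_k)/n_k^i\to f_i\gamma^i$.
By \eqref{aj}, for each fixed $j$,
\[
\frac{a_j(\Gamma_k)}{n_k^j}\ \longrightarrow\
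\frac1{j!}-\sum_{i=0}^j\frac{f_i(-\gamma)^i}{(j-i)!}\quad.
\]
The limit is the coefficient of $z^j$ in $p_\gamma(z)$. So all these
coefficients are nonnegative, contradicting Proposition~\ref{series}.\qed

\subsection{}
{\em Proof of Corollary~\ref{regular}.\/}
There is an $\alpha=\alpha(r)>0$ such that, for every fixed $g$, the following
hold with probability tending to $1$ (\cite{Bol}; \cite{Wor}, \S2).
\begin{enumerate}
\item At least $\alpha s$ edges leave any set of $s\le N/2$ vertices.
\item A set of $s\le2g$ vertices spans at most $s$ edges.
\item There are at most $\log N$ cycles of length at most $g$.
\end{enumerate}
Take $k$ from Theorem~\ref{sparse} with $\delta=1/4$, and fix an integer
$g\ge k+2r(k+1)/\alpha$. Assume that $G$ satisfies (1)--(3) and that $N$ is
large.

By (2), the cycles of length at most $g$ are pairwise disjoint. Delete one
edge from each, obtaining a graph $G'$ of girth greater than $g$. If a deleted
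edge crosses a cut, so does another edge of its cycle, and that edge belongs
to $G'$. Hence $G'$ satisfies (1) with $\alpha/2$ in place of~$\alpha$.

Let $(\Gamma,\Gamma')$ be either $(G,G')$, or the pair obtained by deleting a
vertex $w$ from both. Consider a separation of $\Gamma'$ of order $q$, with
vertex sets $V_1$, $V_2$ and $|V_1|\le|V_2|$. Every edge of $G'$ leaving
$V_1\sm V_2$ ends in $V_1\cap V_2$ or at $w$. Therefore
\begin{equation}\label{small}
|V_1|\le q+2r(q+1)/\alpha\quad.
\end{equation}
If $q\le k$, then $|V_1|\le g$, so that side is a forest.

A graph with $N'$ vertices and no $K_{3k}$ minor has a separation of order at
most $(3k)^{3/2}\sqrt{N'}$ with at least $N'/3$ vertices on each side
(\cite{AST}). By \eqref{small}, $\Gamma'$ has no such separation for large
$N$. So $\Gamma'$ is $k$-robust.

The ratio of loops to edges in $\Gamma$ tends to $1-2/r\ge1/3$. By (3),
passing to $\Gamma'$ lowers the loop number by at most $\log N$. Hence
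Theorem~\ref{sparse} applies to~$\Gamma$.\qed

\begin{remark}\label{primitive}
Let $r=4$, and suppose at most $4$ edges leave a set of $s\le N/2$ vertices of
$G$. Then $s\le4/\alpha\le g$ by (1). By (2), at least $2s$ edges leave the
set, so $s\le2$. As $G$ is simple, $s=2$ is impossible. Thus $G$ is internally
$6$-edge-connected. This is the condition for the graphs obtained by deleting
a vertex to be primitive log-divergent (\cite{Schn}, \S2).
\end{remark}

\begin{remark}
The proof of Theorem~\ref{sparse} does not supply a value of $k$. In
particular we do not exhibit a specific primitive $\phi^4$ counterexample.
\end{remark}

\section{Negative Euler characteristics}\label{eulersec}

\subsection{}
Let $\tau(\Gamma)$ be the Euler characteristic of the part of $U_\Gamma$ where
all coordinates are nonzero. As in \cite{DPSW}, we compare $\chi(U_\Gamma)$
with $\tau(\Gamma)$ by stratifying according to the coordinates that vanish.
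Setting $t_e=0$ for $e\in A$ turns $\Psi_\Gamma$ into $\Psi_{\Gamma/A}$ if $A$
is a forest, and into $0$ otherwise.

\begin{lemma}\label{parallel}
If $d\ge2$ and every edge of $\Gamma$ is parallel to another edge, then
$\chi(U_\Gamma)=\tau(\Gamma)$.
\end{lemma}

\begin{proof}
We have $\chi(U_\Gamma)=\sum_A\tau(\Gamma/A)$, summed over forests $A$. If
$A\ne\emptyset$, then $\Gamma/A$ has a looping edge $e$, and it has at least
$d\ge2$ edges. Scaling $t_e$ is then a free action of $\Cbb^*$ on the
corresponding stratum, so $\tau(\Gamma/A)=0$.
\end{proof}

For $i=1,2$, let $\Gamma_i$ be a block with at least three edges, and let
$e_i$ be an edge of $\Gamma_i$. The {\em $2$-sum\/} is obtained by identifying
$e_1$ with $e_2$ and then deleting this edge. The next lemma is a form of the
product rule for one-scale subgraphs in \cite{BBKP}; we include the short
proof.

\begin{lemma}\label{twosum}
The $2$-sum $\Gamma$ satisfies $\tau(\Gamma)=-\tau(\Gamma_1)\,\tau(\Gamma_2)$.
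In particular, doubling an edge of a block with at least three edges changes
the sign of~$\tau$.
\end{lemma}

\begin{proof}
Write $\Psi_{\Gamma_i}=t_{e_i}A_i+B_i$, so that $\deg B_i=\deg A_i+1$. A
spanning tree of $\Gamma$ joins the two common vertices through exactly one
side, so $\Psi_\Gamma=A_1B_2+B_1A_2$. Let $T_i$ be the projective torus with
coordinates indexed by the edges of $\Gamma_i\sm e_i$, and let
$T_i^\circ\subseteq T_i$ be the locus $A_iB_i\ne0$.

The torus of $\Gamma_i$ fibers over $T_i$ with fiber $\Cbb^*$. The
hypersurface meets a fiber in one point over $T_i^\circ$. Elsewhere it meets
the fiber in all points or in none. So $\tau(\Gamma_i)=-\chi(T_i^\circ)$.

Likewise, the torus of $\Gamma$ fibers over $T_1\times T_2$. In a fiber with
coordinate $u\in\Cbb^*$, the hypersurface has equation $A_1B_2+uB_1A_2=0$. So
$\tau(\Gamma)=-\chi(T_1^\circ\times T_2^\circ)$, which is the stated formula.

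Doubling an edge is the $2$-sum with the banana graph with three edges. For
that graph $T^\circ=\Cbb^*\sm\{-1\}$, so $\tau=1$.
\end{proof}

\begin{example}\label{Kfour}
We check that $\tau(K_4)=-3$. By inclusion-exclusion,
$\tau(K_4)=\sum_A(-1)^{|A|}\chi(U_{K_4/A})$, summed over forests $A$.

Suppose all edges of $A$ contain a given vertex. The three triangles through
that vertex form a basis of $H$. In this basis $Q$ is an isomorphism onto the
symmetric $3\times3$ matrices, and the variables $t_e$, $e\in A$, are
off-diagonal entries up to sign. So the diagonal torus of $\mathrm{GL}_3$ acts
on $U_{K_4/A}$. Its fixed points in $\Pbb^5$ have rank at most $2$, and hence
$\chi(U_{K_4/A})=0$.

If $A$ is a spanning tree, then $U_{K_4/A}=(\Cbb^*)^2$, which also contributes
$0$. The remaining forests are the three perfect matchings. For each of them
$K_4/A$ is the banana graph with four edges, which contributes $-1$ by
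Lemmas~\ref{parallel} and~\ref{twosum}.
\end{example}

\subsection{}
{\em Proof of Theorem~\ref{euler}.\/}
An iterated $2$-sum of $k$ copies of $K_4$ is a planar block with $4k+2$
edges. By Lemma~\ref{twosum} and Example~\ref{Kfour}, it has
$\tau=(-1)^{k-1}(-3)^k=-3^k$. Double every edge, and then add one more
parallel edge. These $4k+3$ operations produce a planar graph $\Gamma$ with
$8k+5$ edges and $\tau(\Gamma)=3^k$. By Lemma~\ref{parallel},
\[
\chi(X_\Gamma)=\chi(\Pbb^{8k+4})-\chi(U_\Gamma)=8k+5-3^k\quad,
\]
as stated.\qed

\begin{thebibliography}{99}

\bibitem{AGH} J.~Ai, G.~Gutin, and Y.~Hao.
A linear bound for nested cycles without geometric crossings.
arXiv:2609.02234.

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
{\em J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem{logpoles} P.~Aluffi.
Differential forms with logarithmic poles and Chern-Schwartz-MacPherson
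classes of singular varieties.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 329:619--624, 1999.

\bibitem{comp} P.~Aluffi.
Computing characteristic classes of projective schemes.
{\em J. Symbolic Comput.}, 35:3--19, 2003.

\bibitem{delcon} P.~Aluffi.
Chern classes of graph hypersurfaces and deletion-contraction relations.
{\em Mosc. Math. J.}, 12:671--700, 2012. arXiv:1106.1447.

\bibitem{banana} P.~Aluffi and M.~Marcolli.
Feynman motives of banana graphs.
{\em Commun. Number Theory Phys.}, 3:1--57, 2009.

\bibitem{feynman} P.~Aluffi and M.~Marcolli.
Algebro-geometric Feynman rules.
{\em Int. J. Geom. Methods Mod. Phys.}, 8:203--237, 2011.

\bibitem{AMSS} P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su.
Shadows of characteristic cycles, Verma modules, and positivity of
Chern-Schwartz-MacPherson classes of Schubert cells.
{\em Duke Math. J.}, 172:3257--3320, 2023.

\bibitem{BM} D.~Bejleri and M.~Marcolli.
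Quantum field theory over $\mathbb F_1$.
{\em J. Geom. Phys.}, 69:40--59, 2013.

\bibitem{BB} P.~Belkale and P.~Brosnan.
Matroids, motives, and a conjecture of Kontsevich.
{\em Duke Math. J.}, 116:147--188, 2003.

\bibitem{BiBr} F.~Bien and M.~Brion.
Automorphisms and local rigidity of regular varieties.
{\em Compositio Math.}, 104:1--26, 1996.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P. Klausen, and E.~Panzer.
Feynman integral relations from parametric annihilators.
{\em Lett. Math. Phys.}, 109:497--564, 2019.

\bibitem{BEK} S.~Bloch, H.~Esnault, and D.~Kreimer.
On motives associated to graph polynomials.
{\em Comm. Math. Phys.}, 267:181--225, 2006.

\bibitem{Bol} B.~Bollob\'as.
The isoperimetric number of random regular graphs.
{\em European J. Combin.}, 9:241--244, 1988.

\bibitem{CdV} Y.~Colin de Verdi\`ere.
Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e.
{\em J. Combin. Theory Ser. B}, 50:11--21, 1990.

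\bibitem{DPSW} G.~Denham, D.~Pol, M.~Schulze, and U.~Walther.
Graph hypersurfaces with torus action and a conjecture of Aluffi.
{\em Commun. Number Theory Phys.}, 15, 2021. arXiv:2005.02673.

\bibitem{DSW} G.~Denham, M.~Schulze, and U.~Walther.
Matroid connectivity and singularities of configuration hypersurfaces.
{\em Lett. Math. Phys.}, 111, 2021. arXiv:1902.06507.

\bibitem{DP} A.~Dimca and \c{S}.~Papadima.
Hypersurface complements, Milnor fibers and higher homotopy groups of
arrangements.
{\em Ann. of Math. (2)}, 158:473--507, 2003.

\bibitem{HT} J.~Harris and L.~W. Tu.
On symmetric and skew-symmetric determinantal varieties.
{\em Topology}, 23:71--84, 1984.

\bibitem{Huh} J.~Huh.
Milnor numbers of projective hypersurfaces and the chromatic polynomial of
graphs.
{\em J. Amer. Math. Soc.}, 25:907--927, 2012.

\bibitem{HuhSch} J.~Huh.
Positivity of Chern classes of Schubert cells and varieties.
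{\em J. Algebraic Geom.}, 25:177--199, 2016.

\bibitem{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve, and
M.~Vodi\v{c}ka.
Complete quadrics: Schubert calculus for Gaussian models and semidefinite
programming.
{\em J. Eur. Math. Soc.}, 26, 2024. arXiv:2011.08791.

\bibitem{MMW} M.~Micha{\l}ek, L.~Monin, and J.~Wi\'sniewski.
Maximum likelihood degree, complete quadrics, and $\mathbb C^*$-action.
{\em SIAM J. Appl. Algebra Geom.}, 5:60--85, 2021.

\bibitem{Oxley} J.~Oxley.
{\em Matroid theory.} Oxford University Press, second edition, 2011.

\bibitem{Pat} E.~Patterson.
On the singular structure of graph hypersurfaces.
{\em Commun. Number Theory Phys.}, 4:659--708, 2010.

\bibitem{RS} N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
{\em J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{Schn} O.~Schnetz.
Quantum periods: a census of $\phi^4$-transcendentals.
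{\em Commun. Number Theory Phys.}, 4:1--47, 2010.

\bibitem{Schu} J.~Sch\"urmann.
Chern classes and transversality for singular spaces.
In {\em Singularities in geometry, topology, foliations and dynamics},
pages 207--231. Birkh\"auser, 2017.

\bibitem{SU} B.~Sturmfels and C.~Uhler.
Multivariate Gaussians, semidefinite matrix completion, and convex algebraic
geometry.
{\em Ann. Inst. Statist. Math.}, 62:603--638, 2010.

\bibitem{Wor} N.~C. Wormald.
Models of random regular graphs.
In {\em Surveys in combinatorics, 1999}, pages 239--298.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
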